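\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The critical exponent of a semilinear elliptic inequality with an arbitrary Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We determine the critical exponent for the existence of nonnegative distributional solutions of $-\Delta u-b(x)u\ge u^p$, for every locally integrable $b\ge0$ on a smooth bounded domain. On Lipschitz domains, under a scale-invariant improved Hardy inequality, we obtain a Wiener-type test which decides every exponent, the critical one included. For $b=c\dist(x,E)^{-2}$, with $E$ an arbitrary compact set in the interior or on the boundary, we show that the formula known for smooth submanifolds is always an upper bound. This bound improves whenever the dimension of $E$ is not an integer.}

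\medskip
\noindent{\footnotesize{\it Key Words:} Hardy inequality, critical exponent, distributional solutions, Wiener test, Minkowski dimension.}

\noindent{\footnotesize{\it Mathematics Subject Classification:} 35J61, 35B33, 35J10, 31B15.}

\section*{Introduction}
Let $\Om\subset\R^N$, $N\ge3$, be a bounded domain, let $0\le b\in L^1_{loc}(\Om)$ and let $p>1$. We ask when
\begin{equation}\label{P}
-\Delta u-b(x)\,u\ge u^p\quad\text{in }\mathcal D'(\Om)
\end{equation}
has a \emph{solution}, that is, a function $u\ge0$, $u\not\equiv0$, with $u^p,\,bu\in L^1_{loc}(\Om)$ which satisfies it.

For $b=c|x|^{-2}$ in a ball, with $0<c\le (N-2)^2/4$, Brezis, Dupaigne and Tesei \cite{BDT} showed that solutions exist exactly when
\begin{equation}\label{BDT}
(p-1)\Big(\tfrac{N-2}{2}-\sqrt{\tfrac{(N-2)^2}{4}-c}\Big)<2.
\end{equation}
Fall \cite{F} found the threshold for a pole at the vertex of a cone (see also \cite{LLM}), for a pole at a smooth boundary point, and for potentials singular on a smooth closed submanifold. Gkikas and Nguyen \cite{GN1,GN2} studied interior and boundary submanifolds further. These results rest on explicit barriers, and hence on smooth or conical geometry.

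For general operators there is a criterion in terms of the Green operator, which goes back to \cite{BC,KV}; see also \cite{DN,GV} and Lemma \ref{L:comp} below. Its use requires sharp information on the Green function of $-\Delta-b$. This is available for model potentials \cite{FMT,IKO,BGT} and for subcritical potentials bounded by $C\dist(x,\partial\Om)^{-2}$ \cite{Mar}. For general form-bounded potentials, the upper and lower bounds of \cite{FNV} have different constants in an exponent, so they do not locate the critical $p$.

Let $G_0$ be the Dirichlet Green operator of $-\Delta$ in $\Om$. We fix a ball $B_0\subset\subset\Om$, write $\chi=\one_{B_0}$, and put
$$
Q(\phi)=\int_\Om|\n\phi|^2-b\phi^2,\qquad G_b=\sum_{n\ge0}(G_0b)^nG_0,\qquad \zeta=G_b\chi .
$$
Unless it is identically infinite, $\zeta$ is the minimal positive solution of $-\Delta\zeta-b\zeta=\chi$. The method of \cite{LLM,F} is to regard $u^{p-1}$ as an additional potential. It leads to the following necessary condition:
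\begin{equation}\tag{$L_p$}
\zeta\not\equiv\infty\quad\text{and, for some }\e>0,\quad Q(\phi)\ge\e\int_\Om\zeta^{p-1}\phi^2\quad\forall\phi\in C_c^\infty(\Om).
\end{equation}
Our first theorem says that this linear condition gives the exact critical exponent for every potential.

\begin{Theorem}\label{T1}
Let $\Om$ be a bounded $C^2$ domain and let $0\le b\in L^1_{loc}(\Om)$.
\begin{itemize}
\item[(i)] If \eqref{P} has a solution, then $(L_p)$ holds.
\item[(ii)] If $(L_p)$ holds, then \eqref{P} has a solution for every exponent in $(1,p)$.
\end{itemize}
Thus \eqref{P} is solvable for $1<p<p^*$ and is not solvable for $p>p^*$, where $p^*=\sup\{p>1: (L_p)\text{ holds}\}$ and $\sup\emptyset=1$.
\end{Theorem}

No pointwise bound, coercivity or Sobolev inequality is assumed, and the singularities of $b$ may reach $\partial\Om$. Condition $(L_p)$ cannot decide the case $p=p^*$: for $b=c|x|^{-2}$ with $c<(N-2)^2/4$ it holds at the threshold in \eqref{BDT}, where there is no solution.

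To treat this case, let $D=\operatorname{diam}\Om$ and $\Om_r(x)=\Om\cap B_r(x)$. We assume that there are $q>2$ and $S>0$ such that, for all $x\in\Om$ and $0<r\le2D$,
\begin{equation}\tag{$H$}
Q(\phi)\ge S\,r^{N-2}\Big(r^{-N}\int_\Om|\phi|^q\Big)^{2/q}\qquad\forall\phi\in C_c^\infty(\Om_r(x)).
\end{equation}
This is the scale-invariant form of the improved Hardy inequality assumed in \cite{DD} and \cite[Proposition 1.6]{F}.

\begin{Theorem}\label{T2}
Let $\Om$ be a bounded Lipschitz domain and let $0\le b\in L^1_{loc}(\Om)$ satisfy $(H)$. Then $\zeta\in L^2(\Om)$, and \eqref{P} has a solution if and only if
\begin{equation}\label{W}
\sup_{x\in\Om}\int_0^{2D}\frac{\int_{\Om_r(x)}\zeta^{p+1}\,dy}{\int_{\Om_r(x)}\zeta^{2}\,dy}\;r\,dr<\infty .
\end{equation}
\end{Theorem}

In \cite[Proposition 1.6]{F}, nonexistence is deduced from the divergence of $\int_\Om(G_b1)^{p+1}$. By Theorem \ref{T2}, the version of this obstruction which takes all balls into account is the only one.

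\begin{Corollary}\label{C}
Let $\Om$ be a bounded Lipschitz domain. Assume that $b\ge0$ and $\int b\phi^2\le\theta\int|\n\phi|^2$ on $C_c^\infty(\Om)$, with $0<\theta<1$. Put
$$
\alpha=\limsup_{r\to0}\frac{1}{2|\log r|}\,\log\Big(\sup_{x\in\Om}r^{-N}\int_{\Om_r(x)}\zeta^2\Big).
$$
Then \eqref{P} is solvable if $(p-1)\alpha<2$ and is not solvable if $(p-1)\alpha>2$. Moreover $\alpha\le\frac{N-2}{2}(1-\sqrt{1-\theta})$.
\end{Corollary}

In view of \eqref{BDT}, the inverse-square potential therefore has the smallest critical exponent among all potentials with the same form bound $\theta<1$.

We finally consider singular sets without any regularity. Let $E\ne\emptyset$ be compact, with upper Minkowski dimension $d$. We assume either that $E\subset\Om$ and $d<N-2$, in which case we put $\beta=0$, or that $E\subset\partial\Om$, in which case we put $\beta=1$. Let
$$
\delta(x)=\dist(x,E),\qquad m=N-2-d+2\beta>0.
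$$

\begin{Theorem}\label{T3}
Let $\Om$ be a bounded $C^2$ domain and let $c>0$. Suppose that
\begin{equation}\label{PE}
-\Delta u-c\,\delta^{-2}u\ge u^p\quad\text{in }\mathcal D'(\Om\setminus E)
\end{equation}
has a solution. Then
\begin{equation}\label{dim}
c\le\frac{m^2}4\qquad\text{and}\qquad(p-1)\Big(\frac{N-2-d}{2}-\sqrt{\frac{m^2}{4}-c}\Big)\le2 .
\end{equation}
In addition:
\begin{itemize}
\item[(i)] If $\mathcal H^d(E)>0$ and $c<m^2/4$, the second inequality is strict.
\item[(ii)] If $d$ is not an integer, \eqref{dim} holds with $(1+\kappa)c$ in place of $c$. Here $\kappa>0$ depends only on $N$ and $d$ if $\beta=0$, and only on $\Om$ and $d$ if $\beta=1$.
\end{itemize}
\end{Theorem}

For smooth submanifolds, \eqref{dim} is the sharp bound \cite{BDT,F,GN2}. By (ii), it is never the sharp bound in non-integer dimension. If $E\subset\Om$ is Ahlfors regular, or if $E\subset\partial\Om$, the Hardy inequality holds for small $c$ (see \cite{Leh}), and Corollary \ref{C} then gives the exact exponent. Bounds like the first one in \eqref{dim} are known under Ahlfors regularity \cite{Rob}; see also \cite{Dav} for Hardy constants of arbitrary domains. We make no claim about strictness when $c=m^2/4$, and our $\kappa$ is not explicit.

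\begin{Remark}\rm
Under the assumption of Corollary \ref{C}, $(H)$ follows from the Sobolev inequality. It also holds for the usual critical potentials. For $\frac{(N-k-2)^2}{4}\dist(x,\R^k)^{-2}$, $1\le k<N-2$, it is Maz'ya's inequality \cite{Maz}. Consider next the optimal inverse-square potential at an interior point, at the vertex of a Lipschitz cone, or in a small neighborhood of a smooth boundary point. On balls near the pole, $(H)$ follows from \cite{BV} and \cite[Theorems 2 and 5]{BFT} by scaling and H\"older's inequality. On balls which are small compared with their distance to the pole, it follows from the Sobolev inequality.
\end{Remark}

The proofs use no barriers. For Theorem \ref{T1} we estimate $G_b$ on each dyadic level set of $\zeta$ by the truncation method of Stampacchia and Maz'ya. An isocapacitary inequality, valid uniformly in $b$, replaces the missing Sobolev inequality. For Theorem \ref{T2} we use the ground state transform, as in \cite{FMT,IKO,BGT}, and show that $(H)$ makes the squared ground state an $A_1$ weight relative to that of the Laplacian. A Muckenhoupt condition appears as a hypothesis, for radial potentials, in \cite{IKO}, and reverse H\"older inequalities for form-bounded potentials appear in \cite{JMV}. The proof of Theorem \ref{T3} is modelled on the inequalities between entropy and drift of Brownian motion \cite{Kai,Led}.

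Section \ref{S1} collects the comparison tools. Theorem \ref{T1} is proved in Section \ref{S2}, Theorem \ref{T2} and Corollary \ref{C} in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

\section{Preliminaries}\label{S1}
From now on $\Om$ is at least Lipschitz. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constants. We put $h=G_0\chi$, so that $h\le\zeta$.

\begin{Lemma}\label{L:comp}
(i) Let $u,f\ge0$ with $u,bu,f\in L^1_{loc}(\Om)$. If $-\Delta u-bu\ge f$ in $\mathcal D'(\Om)$, then $u\ge G_bf$ a.e. In particular, every solution of \eqref{P} satisfies $u\gtrsim\zeta$.

(ii) If $\zeta\not\equiv\infty$ and $G_b(\zeta^p)\le C\zeta$ a.e., then \eqref{P} has a solution.
\end{Lemma}
\begin{proof}
(i) The function $u$ has a superharmonic representative, and the Riesz decomposition gives $u\ge G_0(bu+f)$. We iterate this inequality. A solution of \eqref{P} is locally bounded away from zero, so $u^p\gtrsim\chi$.

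(ii) For $f\ge0$, the function $w=G_bf$ satisfies $w=G_0(bw+f)$. If $w\not\equiv\infty$, then $w$ and $bw+f$ are locally integrable and $-\Delta w-bw=f$. This applies to $f=\chi$ and then to $f=\zeta^p$. Hence $u=tG_b(\zeta^p)$ satisfies $-\Delta u-bu=t\zeta^p\ge t^{1-p}C^{-p}u^p$, and we take $t>0$ small.
\end{proof}

We also need the Allegretto--Piepenbrink principle, cf.\ \cite[Lemma 1.4]{F}.

\begin{Lemma}\label{L:AP}
Let $W\ge0$ and $u\ge0$, $u\not\equiv0$, with $u,Wu\in L^1_{loc}(\Om)$ and $-\Delta u\ge Wu$. Then $\int W\phi^2\le\int|\n\phi|^2$ for all $\phi\in H^1_0(\Om)$.
\end{Lemma}
\begin{proof}
For $\phi\in C_c^\infty(\Om)$, mollify the inequality and multiply it by $\phi^2/u_\e$. This gives $\int\phi^2(Wu)_\e/u_\e\le\int|\n\phi|^2$. We conclude by Fatou's lemma and density.
\end{proof}

We call $b$ \emph{regular} if it is bounded and $Q(\phi)\gtrsim\int|\n\phi|^2$. In that case $G_b$ is the inverse of $-\Delta-b$ with values in $H^1_0(\Om)$. Whenever $Q\ge0$, the truncations
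$$
b_k=(1-1/k)\min(b,k)
$$
are regular and their forms dominate $Q$. By monotone convergence, $G_{b_k}f\uparrow G_bf$ for $f\ge0$. We write $\zeta_k=G_{b_k}\chi$.

Let $b$ be regular and let $0<z\in H^1_0(\Om)\cap C^1(\Om)$ solve $-\Delta z-bz=Wz$ with $W$ bounded. On $\cF_z=\{f: zf\in H^1_0(\Om)\}$, the bilinear form of $Q$ satisfies
\begin{equation}\label{GS}
Q(zf,zg)=\int_\Om z^2(\n f\cdot\n g+Wfg).
\end{equation}
Indeed, this is an integration by parts for $f,g\in C^1_c(\Om)$, and it shows that $\cF_z$ is the closure of $C_c^1(\Om)$ for the norm $(\int z^2(|\n f|^2+f^2))^{1/2}$. In particular $\cF_z=\cF_{z'}$ if $z\asymp z'$. The space $\cF_z$ contains the Lipschitz functions and is stable under composition with Lipschitz maps. Its bounded elements form an algebra.

If $\Om$ is of class $C^2$, then $h\in C^1(\overline\Om)$, $h\asymp\dist(\cdot,\partial\Om)$ and (see \cite{Zh})
\begin{equation}\label{G0}
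G_0(x,y)\asymp\frac{h(x)h(y)}{|x-y|^{N-2}\,(|x-y|+h(x)+h(y))^2}.
\end{equation}
In this case we write $\cF=\cF_h$. For regular $b$ we have $h\le\zeta\le C_b\,h$ by elliptic regularity, so $\cF_\zeta=\cF$.

\section{Proof of Theorem \ref{T1}}\label{S2}
In the next two lemmas $\Om$ is of class $C^2$ and $b$ is regular. The essential point is that the constants do not depend on $b$. We fix $\gamma\in(1-\frac1N,1)$ and put
$$
\cE(f)=Q(\zeta f)=\int_\Om\zeta^2|\n f|^2+\int_\Om\chi\zeta f^2,\qquad f\in\cF.
$$

\begin{Lemma}\label{L:cap}
Let $K\subset\Om$ be compact, $t>0$ and $f\in\cF\cap C(\Om)$. If $\zeta\ge t$ and $f\ge1$ on $K$, then
$$
t\,|K|^\gamma\le C\,\cE(f),\qquad C=C(\Om,B_0,\gamma).
$$
\end{Lemma}
\begin{proof}
Let $\xi=G_0\mu\in H^1_0(\Om)$ be $t$ times the capacitary potential of $K$ in $\Om$. Then $\mu\ge0$ is supported in $K$ and $\xi=t$ a.e.\ on $K$. Since $\zeta$ is positive and superharmonic, $\xi\le\zeta$. Put
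$$
v=\xi/h\in\cF,\qquad M=\int h\,d\mu=\int\chi\xi .
$$
By \eqref{GS} for the Laplacian, with $z=h$,
\begin{equation}\label{flux}
\int hg\,d\mu=\int h^2\n v\cdot\n g+\int\chi\xi g\qquad\forall g\in\cF.
\end{equation}
The choice $g=v/(1+v)$ gives $\int h^2|\n v|^2(1+v)^{-2}\le M$. Next we choose $g=f$. Since $h(1+v)=h+\xi\le2\zeta$, the Cauchy--Schwarz inequality yields
$$
M\le\int hf\,d\mu\le 2M^{1/2}\Big(\int\zeta^2|\n f|^2\Big)^{1/2}+M^{1/2}\Big(\int\chi\zeta f^2\Big)^{1/2}.
$$
Hence $M\le9\,\cE(f)$. By \eqref{G0}, $G_0(x,y)\lesssim h(y)|x-y|^{1-N}$. As $(N-1)/\gamma<N$, Minkowski's inequality gives $t|K|^\gamma\le\|\xi\|_{L^{1/\gamma}}\lesssim M$.
\end{proof}

\begin{Lemma}\label{L:level}
For $t>0$ let $A_t=\{t\le\zeta<2t\}$ and $w=G_b(\zeta\one_{A_t})/\zeta$. Then $w\le Ct$, with $C=C(\Om,B_0,\gamma)$. If $(L_p)$ holds and $t\ge1$, then
$$
w\le C\,t^{1-p}\log(2t),\qquad C=C(\Om,B_0,\gamma,p,\e).
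$$
\end{Lemma}
\begin{proof}
We have $w\in\cF\cap C(\Om)$. For $s\ge0$ put
$$
w_s=(w-s)^+,\qquad F(s)=\int_{A_t}w_s,\qquad a(s)=|A_t\cap\{w>s\}|,
$$
so that $F'=-a$ a.e. Testing the equation of $\zeta w$ with $\zeta w_s$ gives
\begin{equation}\label{en}
\cE(w_s)\le\int_{A_t}\zeta^2w_s\le4t^2F(s).
\end{equation}

\noindent\textbf{Step 1.} We apply Lemma \ref{L:cap} to $f=w_s/l$, $l>0$, and to compact subsets of $A_t\cap\{w>s+l\}$. With \eqref{en}, this gives $a(s+l)^\gamma\le Ctl^{-2}F(s)$. Therefore
$$
F(s)\le\int_0^\infty\min\big\{a(s),(Ctl^{-2}F(s))^{1/\gamma}\big\}\,dl\lesssim a(s)^{1-\gamma/2}(tF(s))^{1/2},
$$
that is, $F\lesssim t\,a^{2-\gamma}$. In particular $F(0)\lesssim t$. With $\vartheta=\frac{1-\gamma}{2-\gamma}$, we also get $-(F^\vartheta)'\gtrsim t^{\vartheta-1}$ as long as $F>0$. If $F(s)=0$, then $w\le s$ in all of $\Om$ by \eqref{en}. It follows that
\begin{equation}\label{sup}
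\sup_\Om w\le s+Ct\,(F(s)/t)^\vartheta\qquad\forall s\ge0 .
\end{equation}
Taking $s=0$ proves the first assertion.

\medskip\noindent\textbf{Step 2.} Condition $(L_p)$ extends to $H^1_0(\Om)$, and so $\e t^{p+1}\int_{A_t}w_s^2\le\cE(w_s)$. By \eqref{en},
$$
F(s)^2\le a(s)\int_{A_t}w_s^2\le\tau\,a(s)F(s),\qquad\tau=4t^{1-p}/\e .
$$
Thus $F\le-\tau F'$, and $F(s)\lesssim te^{-s/\tau}$. We conclude by taking $s=(p\tau/\vartheta)\log t$ in \eqref{sup}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Assertion (i) follows from Lemma \ref{L:comp}(i) and from Lemma \ref{L:AP} with $W=b+u^{p-1}$.

Assume $(L_p)$ and let $1<p_1<p$. Each $b_k$ is regular and, since $\zeta_k\le\zeta$, satisfies $(L_p)$ with the same $\e$. We apply Lemma \ref{L:level} to $b_k$ with $t=2^j$, $j\in\mathbb Z$, and sum over $j$:
$$
G_{b_k}(\zeta_k^{p_1})\le C\zeta_k\Big(\sum_{j<0}2^{jp_1}+\sum_{j\ge0}(j+1)2^{j(p_1-p)}\Big)\le C'\zeta_k .
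$$
The constant $C'$ is independent of $k$. By monotone convergence $G_b(\zeta^{p_1})\le C'\zeta$, and Lemma \ref{L:comp}(ii) provides a solution with exponent $p_1$. \qed

\section{Lipschitz domains}\label{S3}
\subsection{The ground state as a weight}
For $z$ as in \eqref{GS}, we say that $\mu=z^2dx$ is \emph{admissible} if, for all $x\in\Om$, $r>0$ and $f\in\cF_z$,
$$
\mu(\Om_{2r}(x))\le C\mu(\Om_r(x)),\qquad\inf_{a\in\R}\int_{\Om_r(x)}|f-a|^2d\mu\le Cr^2\int_{\Om_{Cr}(x)}|\n f|^2d\mu .
$$
The form $\int|\n f|^2d\mu$ on $\cF_z$ is a strongly local regular Dirichlet form on $\overline\Om$. Its intrinsic distance is the inner distance of $\Om$, which is comparable to the Euclidean one. We use two known results.
\begin{itemize}
\item[(A)] If $\varphi>0$ is the first Dirichlet eigenfunction of $-\Delta$ in the bounded Lipschitz domain $\Om$, then $\nu=\varphi^2dx$ is admissible (\cite[Theorem 1.2 and Sections 6--7]{LS}; see also \cite{GyS}).
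\item[(B)] If $\mu$ is admissible, the heat kernel of this form with respect to $\mu$ satisfies, for all $t>0$,
$$
\frac{e^{-C|x-y|^2/t}}{C\mu(\Om_{\sqrt t}(x))}\le p_t^\mu(x,y)\le\frac{Ce^{-|x-y|^2/(Ct)}}{\mu(\Om_{\sqrt t}(x))},
$$
where $C$ depends only on $\Om$ and on the admissibility constant \cite{St,GyS}.
\end{itemize}
In this subsection, constants depend only on $\Om$, $B_0$, $q$ and $S$, unless we say otherwise.

\begin{Lemma}\label{L:A1}
Let $b$ be regular and satisfy $(H)$. Let $\psi>0$ be the first Dirichlet eigenfunction of $-\Delta-b$, with $\|\psi\|_{L^2}=1$ and eigenvalue $\lambda$. Put $v=\psi/\varphi$. Then $\lambda\asymp1$,
\begin{equation}\label{A1}
\fint_{\Om_r(x)}v^2\,d\nu\lesssim v(x)^2\qquad\forall x\in\Om,\ r>0,
\end{equation}
and $\mu=\psi^2dx$ is admissible.
\end{Lemma}
\begin{proof}
We have $\lambda\le\lambda_1(\Om)$ because $b\ge0$, and $\lambda\gtrsim1$ by $(H)$ with $r=D$. The Dirichlet semigroups of $-\Delta$ and $-\Delta-b$ satisfy $P^0_t\le P_t^b\le e^{t\|b\|_\infty}P^0_t$. By (A) and (B), the kernel of $P^0_1$ is comparable to $\varphi(x)\varphi(y)$. So $v$ and $1/v$ are bounded, by constants which depend on $b$, and $\cF_\psi=\cF_\varphi$. Moreover $\psi\ge P^b_{r^2}\psi\ge P^0_{r^2}\psi$, and the lower bound in (B) for $\nu$ gives
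\begin{equation}\label{mean}
\fint_{\Om_r(x)}v\,d\nu\lesssim v(x),\qquad0<r\le D .
\end{equation}

\noindent\textbf{Step 1:} \emph{proof of \eqref{A1}.} Fix $x$, write $\Om_r=\Om_r(x)$ and put $X(r)^2=\fint_{\Om_r}v^2d\nu$. Let $r\le D$ and $I=\int_{\Om_{2r}}\psi^2$. For a standard cut-off $\eta$ between $B_r(x)$ and $B_{2r}(x)$, \eqref{GS} gives $Q(\eta\psi)\lesssim r^{-2}I$. Hence, by $(H)$,
\begin{equation}\label{RH}
\|\psi\|_{L^q(\Om_r)}^2\lesssim r^{2N/q-N}I .
\end{equation}
For $0<\e<1$ let
$$
Z=\big\{y\in\Om_r:\ \dist(y,\partial\Om)<\e r\ \text{ or }\ \psi(y)^2>I/(\e r^N)\big\}.
$$
Since $\Om$ is Lipschitz, $|Z|\lesssim\e r^N$. By \eqref{RH} and H\"older's inequality, $\int_Z\psi^2\lesssim\e^{1-2/q}I$.

On $\Om_r\setminus Z$, the interior Harnack inequality and the doubling of $\nu$ give $\varphi^2\ge C_\e^{-1}r^{-N}\nu(\Om_r)$. Thus $v\le C_\e X(2r)$ on this set. Using \eqref{mean}, we obtain
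$$
X(r)^2\le C\e^{1-2/q}X(2r)^2+C_\e X(2r)\,v(x).
$$
The function $X$ is bounded, and it is constant for $r\ge D$. We fix $\e$ with $C\e^{1-2/q}\le\frac12$ and take the supremum in $r$. This gives \eqref{A1}.

\medskip\noindent\textbf{Step 2:} \emph{admissibility} (cf.\ \cite{Bj}). By \eqref{A1} and the doubling of $\nu$, we have $\fint_{\Om_r(x)}v^2d\nu\lesssim\inf_{\Om_r(x)}v^2$. Consequently
\begin{equation}\label{cmp}
\fint_{\Om_r(x)}g\,d\nu\lesssim\fint_{\Om_r(x)}g\,d\mu\qquad\forall g\ge0 .
\end{equation}
The choice $g=\one_{\Om_{r/2}(x)}$ shows that $\mu$ is doubling.

Let $f\in\cF_\varphi$, $a=\fint_{\Om_r(x)}f\,d\nu$ and $r_j=2^{1-j}r$. We telescope the $\nu$-averages of $f$ over the sets $\Om_{r_j}(y)$, and use (A) and \eqref{cmp}. For a.e.\ $y\in\Om_r(x)$ this gives
$$
|f(y)-a|^2\lesssim\Big(\sum_{j\ge0}r_j\Big(\fint_{\Om_{Cr_j}(y)}|\n f|^2d\mu\Big)^{1/2}\Big)^2\lesssim r\sum_{j\ge0}r_j\fint_{\Om_{Cr_j}(y)}|\n f|^2d\mu .
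$$
We integrate in $d\mu(y)$ over $\Om_r(x)$. Fubini's theorem and the doubling of $\mu$ yield the Poincar\'e inequality.
\end{proof}

\begin{Proposition}\label{P:G}
Let $0\le b\in L^1_{loc}(\Om)$ satisfy $(H)$, and put $V(x,r)=\int_{\Om_r(x)}\zeta^2$. Then $\zeta\in L^2(\Om)$ and $V(x,2r)\lesssim V(x,r)$. For every measurable $f\ge0$ and a.e.\ $x$,
\begin{equation}\label{Gb}
G_bf(x)\asymp\zeta(x)\int_0^{2D}\Big(\int_{\Om_r(x)}f\zeta\,dy\Big)\frac{r\,dr}{V(x,r)} .
\end{equation}
\end{Proposition}
\begin{proof}
Suppose first that $b$ is regular. By \eqref{GS}, Lemma \ref{L:A1} and (B),
\begin{equation}\label{ker}
\frac{G_b(x,y)}{\psi(x)\psi(y)}=\int_0^\infty e^{-\lambda t}p^\mu_t(x,y)\,dt\asymp\int_{|x-y|}^{2D}\frac{r\,dr}{\mu(\Om_r(x))}.
\end{equation}
Here the times $t<|x-y|^2$ are controlled, through doubling, by the radii $|x-y|<r<2|x-y|$. The times $t>4D^2$ are controlled by the radii $D<r<2D$, because $\lambda\asymp1$.

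Inequality \eqref{A1} with $r=D$ gives $\psi\gtrsim\chi$. Hence $\zeta\lesssim G_b\psi=\psi/\lambda$. By \eqref{ker}, also $\zeta\gtrsim\psi\int\chi\psi\gtrsim\psi$. So $\|\zeta\|_{L^2}\asymp1$, $V$ is doubling, and
$$
G_b(x,y)\asymp\zeta(x)\zeta(y)\int_{|x-y|}^{2D}\frac{r\,dr}{V(x,r)}.
$$
For general $b$, every $b_k$ satisfies $(H)$ with the same $q$ and $S$. The last three assertions therefore pass to the limit, since $\zeta_k\uparrow\zeta$ and $G_{b_k}\uparrow G_b$. Tonelli's theorem gives \eqref{Gb}.
\end{proof}

\subsection{Non-existence}
We show that \eqref{W} is necessary. Let $u$ solve \eqref{P}, so that $u\ge G_b(u^p)$. The radii $r>D$ in \eqref{Gb} give $u/\zeta\gtrsim\int_\Om u^p\zeta$. Hence this integral is finite and $u\ge c_0\zeta$ for some $c_0>0$. In particular $\int_\Om\zeta^{p+1}<\infty$.

Fix $x\in\Om$ and put
$$
k(r)=\frac{r}{V(x,r)}\int_{\Om_r(x)}\zeta^{p+1},\qquad U(r)=\operatorname*{ess\,inf}_{\Om_r(x)}\frac u\zeta\in[c_0,\infty).
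$$
If $x'\in\Om_r(x)$ and $s\ge r$, then $\Om_s(x)\subset\Om_{2s}(x')$ and $V(x',2s)\lesssim V(x,s)$. Applying \eqref{Gb} at such points $x'$, we find $c_1>0$, independent of $x$, such that
$$
U(r)\ge Y(r):=\frac{c_0}2+c_1\int_r^DU(s)^pk(s)\,ds,\qquad0<r\le D.
$$
Then $-Y'\ge c_1kY^p$ a.e., and integration gives
$$
\int_0^Dk(r)\,dr\le\frac{(c_0/2)^{1-p}}{c_1(p-1)}.
$$
Together with $\int_\Om\zeta^{p+1}<\infty$, this proves \eqref{W}.

\subsection{Existence}
If \eqref{W} holds, then \eqref{Gb} with $f=\zeta^p$ gives $G_b(\zeta^p)\lesssim\zeta$. Lemma \ref{L:comp}(ii) provides a solution, and Theorem \ref{T2} is proved. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{C}.}
By H\"older's inequality, the quotient in \eqref{W} is $\gtrsim(r^{-N}V(x,r))^{(p-1)/2}$. If a solution exists, integration over $(r,2r)$ gives $r^{-N}V(x,r)\lesssim r^{-4/(p-1)}$. Thus $(p-1)\alpha\le2$.

Conversely, let $a>\alpha$ with $(p-1)a<2$. Consider the estimate
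\begin{equation}\label{Mor}
\int_{\Om_r(x)}\zeta^s\lesssim r^{N-as}\qquad\forall x\in\Om,\ 0<r\le2D .
\end{equation}
It holds for $0<s\le2$. Suppose that it holds for some $s\in(0,p-1]$, and let $W=\zeta^s\one_{\Om_r(x)}$. Since $as<2$, a sum over dyadic annuli gives $G_0W\lesssim r^{2-as}$. Lemma \ref{L:AP}, applied to the function $G_0W$, then yields $\int W\phi^2\lesssim r^{2-as}\int|\n\phi|^2$.

We take $\phi=\eta\zeta_k$, with $\eta$ a cut-off between $B_r(x)$ and $B_{2r}(x)$. By \eqref{GS} and $\chi\lesssim h\le\zeta_k$,
$$
(1-\theta)\int|\n(\eta\zeta_k)|^2\le\int\zeta_k^2|\n\eta|^2+\int\chi\zeta_k\eta^2\lesssim r^{-2}V(x,r).
$$
Letting $k\to\infty$, we get
\begin{equation}\label{step}
\int_{\Om_r(x)}\zeta^{s+2}\lesssim r^{-as}V(x,r).
\end{equation}
In particular \eqref{Mor} holds for $s+2$. After finitely many steps we obtain \eqref{Mor}, and hence \eqref{step}, for $s=p-1$. This implies \eqref{W}.

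The bound on $\alpha$ comes from a classical computation, cf.\ \cite{KPS}. Let $2\le s<2/(1-\sqrt{1-\theta})$, so that $4(s-1)/s^2>\theta$. Testing the equation of $\zeta_k$ with $\zeta_k^{s-1}$ gives
$$
\Big(\frac{4(s-1)}{s^2}-\theta\Big)\int|\n\zeta_k^{s/2}|^2\le\int\zeta_k^{s-1}.
$$
By the Sobolev inequality, $\zeta\in L^{sN/(N-2)}(\Om)$. H\"older's inequality now gives $\alpha\le(N-2)/s$, and we let $s$ increase to its upper limit. \qed

\section{Problem with an arbitrary singular set}\label{S4}
In this section $\Om$ is of class $C^2$ and $\nu=h^2dx$. We choose $B_0$ with $\overline{B_0}\cap E=\emptyset$. We take $r_0>0$ so small that $\{\delta\le4r_0\}$ does not meet $\overline{B_0}$ and, if $\beta=0$, does not meet $\partial\Om$. Then
\begin{equation}\label{vol}
\nu(\Om_s(x))\asymp s^{N+2\beta}\qquad\forall x\in E,\ 0<s\le4r_0 .
\end{equation}

The gap in Theorem \ref{T3}(ii) comes from the following local fact. A related rigidity of distance functions is used in \cite{DEM}.

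\begin{Lemma}\label{L:gap}
Assume that $d$ is not an integer. There is $\kappa_0=\kappa_0(N,d)>0$ with the following property, provided $r_0$ is small enough. Let $0<\delta(x)<r_0$ and $B_{\delta(x)}(x)\subset\Om$. If $g>0$ and $hg$ is harmonic in $B_{\delta(x)/2}(x)$, then
$$
\delta(x)^2\fint_{B_{\delta(x)/4}(x)}|\n\log(g\delta^m)|^2\,dy\ge\kappa_0 .
$$
\end{Lemma}
\begin{proof}
Otherwise the left-hand side tends to zero along a sequence of data $(\Om,E,B_0,x,g)$, with $\beta$ fixed. In each term, $\delta(x)$ may be taken as small as we wish once $\Om,E,B_0$ are given. After a similarity we have $x=0$, $\delta(0)=1$ and $-e_N\in E$. We normalize $g(0)=h(0)=1$.

We may then arrange that $h\to(1+y_N)^\beta$ uniformly in $B_{1/2}$. Along a subsequence, $hg$ converges locally uniformly to a positive harmonic function, and $\delta$ converges to the distance to a closed set. If $\beta=1$, this set lies in $\{y_N=-1\}$. We keep the same letters for the limits. Then $g\delta^m\equiv1$ in $B_{1/4}$, so $h\delta^{-m}$ is harmonic and $\delta$ is smooth there. Since $|\n\delta|=1$ and $\n h\cdot\n\delta=\beta h/\delta$, we find
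$$
\Delta\delta=\frac{m+1-2\beta}{\delta}=\frac{N-1-d}{\delta}\quad\text{in }B_{1/4}.
$$
Along the line $t\mapsto t\n\delta(0)$ we have $\delta=1+t$, and the Hessian $R$ of $\delta$ solves $R'=-R^2$. If $k_1,\dots,k_N$ are the eigenvalues of $R(0)$, it follows that
$$
\sum_{i=1}^N\frac{k_i}{1+tk_i}=\frac{N-1-d}{1+t}
$$
for small $t$, and hence as rational functions. Comparing residues at $t=-1$, we see that $N-1-d$ is the number of indices with $k_i=1$. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $u$ solve \eqref{PE}. If $\beta=0$, then $E$ is polar, and $u$ extends to a superharmonic function in $\Om$. Its Riesz measure dominates $c\delta^{-2}u+u^p$. So in both cases \eqref{PE} holds in $\mathcal D'(\Om)$. We put
$$
W=c\,\delta^{-2}+\tfrac12u^{p-1},\qquad\cE_0(f,g)=\int\n f\cdot\n g\,d\nu+\int\chi hfg\,dx .
$$
Lemmas \ref{L:comp} and \ref{L:AP}, together with \eqref{GS}, give
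\begin{equation}\label{Har}
G_W\chi\lesssim u,\qquad\int Wf^2d\nu\le\cE_0(f,f)\quad\forall f\in\cF .
\end{equation}

Let $0<r<r_0/2$ and $T=\log(1/r)$. For $\emptyset\ne F\subset E$ we write $F_r=\{x\in\Om:\dist(x,F)<r\}$. We consider densities $\rho$ which are of the form $\one_{F_r}/\nu(F_r)$, or are averages of such functions. We put
$$
\av f=\int f\rho\,d\nu,\qquad g=G_0(h\rho)/h\in\cF\cap L^\infty(\Om).
$$
Constants below do not depend on $r$ or $\rho$. By \eqref{G0}, $g\gtrsim1$ in $\Om$ and $g\lesssim1$ on $\{\delta\ge r_0\}$. Moreover $\cE_0(g,f)=\av f$, that is,
\begin{equation}\label{test}
\int\n g\cdot\n f\,d\nu=\av f-\int\chi hgf\,dx\quad\forall f\in\cF,\qquad\int\chi hg\,dx=1 .
\end{equation}
The proof compares the quantities
$$
A=\av{\log(u/h)},\quad\Lambda=\av{\log g},\quad J(s)=\int_{\{\delta>s\}}g\,\delta^{-2}d\nu,\quad P=\int g\,u^{p-1}d\nu .
$$

\medskip\noindent\textbf{Step I:} \emph{with $\sigma=\frac2{p-1}+\beta$, we have}
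\begin{equation}\label{Aup}
\av{\log(1/h)}\le\beta T+C,\qquad A\le\sigma T+C .
\end{equation}
Let $n$ be the cardinality of a maximal $r$-separated subset of $F$. By \eqref{vol}, $\nu(F_r)\asymp\nu(F_{2r})\asymp nr^{N+2\beta}$, while $|F_r|\lesssim nr^N$. Hence $\av{h^{-2}}\lesssim r^{-2\beta}$. Inequality \eqref{Har}, applied to a cut-off between $F_r$ and $F_{2r}$, gives $\av{u^{p-1}}\lesssim r^{-2}$. Both bounds are preserved by averaging $\rho$, and Jensen's inequality yields \eqref{Aup}.

\medskip\noindent\textbf{Step II:} \emph{for $r\le s\le r_0$ and $0\le a\le\frac12$,}
\begin{align}
m^2J(s)&\ge2m\log(1/s)-\Lambda+\int_{\{\delta>s\}}g\,|\n\log(g\delta^m)|^2d\nu-C,\label{J}\\
(1-2a)A+a^2\Lambda&\ge c\,J(r)+\tfrac12P-C.\label{A}
\end{align}
The choice $f=\log g$ in \eqref{test} gives $\int|\n g|^2g^{-1}d\nu=\Lambda+O(1)$. For $\ell=-\log\max(\delta,s)$, which is constant on $E_r$, we get $\int\n g\cdot\n\ell\,d\nu=\log(1/s)+O(1)$. Also $\int g|\n\ell|^2d\nu=J(s)$. Expanding $\int g|\n\log g-m\n\ell|^2d\nu$, we obtain \eqref{J}.

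Next let $W_k$ be the truncations of $W$, and put $v=G_{W_k}\chi/h$ and $w=\log v$. Then $v$ is a bounded element of $\cF$, and $1\le v\lesssim u/h$ uniformly in $k$ by \eqref{Har}. Moreover $\cE_0(v,f)\ge\int W_kvf\,d\nu$ for $0\le f\in\cF$. The choice $f=g/v$ gives
$$
\int\n w\cdot\n g\,d\nu+1\ge\int g\,(|\n w|^2+W_k)\,d\nu .
$$
We insert the inequality $g|\n w|^2\ge2a\n w\cdot\n g-a^2|\n g|^2g^{-1}$. Since $w\ge0$, \eqref{test} shows that $\int\n w\cdot\n g\,d\nu\le\av w\le A+C$. Letting $k\to\infty$, we obtain \eqref{A}.

Dropping the integral in \eqref{J}, we conclude that
\begin{equation}\label{key}
(1-2a)A+\Big(a^2+\frac c{m^2}\Big)\Lambda\ge\frac{2c}m\,T+\frac12P-C,\qquad0\le a\le\tfrac12 .
\end{equation}

\medskip\noindent\textbf{Step III:} \emph{proof of \eqref{dim}.}
We take $\rho=\one_{E_r}/\nu(E_r)$. By \eqref{Har},
$$
\av g^2\le\av{g^2}\le\frac{r^2}{c\,\nu(E_r)}\,\cE_0(g,g)=\frac{r^2}{c\,\nu(E_r)}\av g .
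$$
By the definition of $d$, there is a sequence $r\to0$ along which $\nu(E_r)=r^{N+2\beta-d+o(1)}$. Along it, $\Lambda\le\log\av g\le(m+o(1))T$. We divide \eqref{key} by $T$ and use \eqref{Aup}. In the limit,
$$
(1-2a)\sigma+a^2m\ge c/m,\qquad0\le a\le\tfrac12 .
$$
The choice $a=\frac12$ gives $c\le m^2/4$. If $\sigma<m/2$, the choice $a=\sigma/m$ gives $\sigma(m-\sigma)\ge c$. So in every case $\sigma\ge\frac m2-\sqrt{m^2/4-c}$. Since $\frac m2-\beta=\frac{N-2-d}2$, this is \eqref{dim}.

\medskip\noindent\textbf{Step IV:} \emph{proof of (i).}
Suppose that equality holds, so that $\sigma<m/2$ and $c=\sigma(m-\sigma)$. By Frostman's lemma, $E$ carries a probability measure $\omega$ with $\omega(B_s(x))\lesssim s^d$ for all $x$ and $s$. We take
$$
\rho=\rho_r=\int_E\frac{\one_{\Om_r(x)}}{\nu(\Om_r(x))}\,d\omega(x),
$$
and write $\av{\cdot}_r$ for the corresponding average. From \eqref{G0} and \eqref{vol},
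$$
g(y)\asymp\int_E(r+|x-y|)^{-m-d}\,d\omega(x),\qquad\text{whence}\qquad\int_r^{r_0}s\rho_s\,ds\lesssim g\lesssim r^{-m}.
$$
In particular $\Lambda\le mT+C$, and \eqref{key} with $a=\sigma/m$ becomes
$$
(1-2\sigma/m)(A-\sigma T)\ge\tfrac12P-C .
$$
With \eqref{Aup}, this shows that $P\le C$ and that $\av{\log u}_r\ge\frac{2}{p-1}T-C$, for all $r<r_0/2$. By Jensen's inequality, $\av{u^{p-1}}_r\gtrsim r^{-2}$ for these $r$. But then
$$
P\gtrsim\int_r^{r_0/2}s\,\av{u^{p-1}}_s\,ds\gtrsim\int_r^{r_0/2}\frac{ds}s\to\infty\quad\text{as }r\to0,
$$
which is a contradiction.

\medskip\noindent\textbf{Step V:} \emph{proof of (ii).}
Let $\rho$ be as in Step III, and let $x\in\Om$ with $2r<\delta(x)<r_0$. If $\beta=0$, we put $x^*=x$. If $\beta=1$, we let $x^*$ be the point at distance $\delta(x)$ along the inner normal from a point of $E$ nearest to $x$. For $r_0$ small,
$$
\delta(x^*)=\delta(x),\qquad|x-x^*|\le2\delta(x),\qquad B_{\delta(x)}(x^*)\subset\Om .
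$$
Moreover $(gh^2)(x)\lesssim(gh^2)(x^*)$; when $\beta=1$ this follows from \eqref{G0}.

The functions $h$ and $hg$ are positive and harmonic in $B_{\delta(x)/2}(x^*)$. Lemma \ref{L:gap} and the Harnack inequality therefore give
$$
\frac{(gh^2)(x)}{\delta(x)^2}\le\frac{C_1}{\delta(x)^N}\int_{B_{\delta(x)/4}(x^*)}g\,|\n\log(g\delta^m)|^2d\nu ,
$$
where $C_1$ depends only on $N$ and $d$ if $\beta=0$, and only on $\Om$ and $d$ if $\beta=1$. Every $y$ in the last ball satisfies $\frac34\delta(x)<\delta(y)<\frac54\delta(x)$ and $|x-y|<3\delta(y)$. Integrating in $x$ and using Fubini's theorem, we find $\kappa>0$, with the same dependence as $C_1$, such that
$$
\int_{\{\delta>r\}}g\,|\n\log(g\delta^m)|^2d\nu\ge\kappa m^2\big(J(2r)-J(r_0)\big)\ge\kappa m^2J(2r)-C .
$$
We now use \eqref{J} twice, first with $s=r$ and then with $s=2r$. This gives
$$
m^2J(r)\ge(1+\kappa)(2mT-\Lambda)-C .
$$
By \eqref{A}, inequality \eqref{key} holds with $(1+\kappa)c$ in place of $c$. The argument of Step III then proves (ii). \qed

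\begin{Remark}\rm
If $d\ge1$ is an integer, the limit in the proof of Lemma \ref{L:gap} has a smooth nearest-point map $y-\delta\n\delta$ of rank $d$, so the limit set contains an arc. Hence (ii) remains true, with $\kappa$ depending also on $E$, when no blow-up limit of $E$ contains an arc. An example is the four-corner Cantor set placed inside a domain of $\R^N$, $N\ge4$.
\end{Remark}

\end{document}
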